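\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dBL}{d_{\mathrm{BL}}}

\title{Worst-case instability of the Boltzmann--Grad limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
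For hard spheres of diameter $\eps$ in the Boltzmann--Grad regime, we ask to what precision a typical initial configuration must be known in order to determine the macroscopic evolution. We prove that no power of $\eps$ is enough. One can displace a vanishing fraction of the spheres, each by less than $\exp(-c|\log\eps|^2/\log|\log\eps|)$, so that the gas performs a prescribed round of binary collisions within a vanishing fraction of the mean free time. Starting from thermal equilibrium, one can for instance align nearly all velocities with a fixed axis. Conversely, perturbations of equilibrium smaller than $\exp(-C|\log\eps|^2)$ change no collision in bounded time. The construction uses rare chains of collisions as amplifiers, moment bounds for the occupation of phase-space cells, and the Lov\'asz local lemma.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Model and main results}

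\subsection{Introduction}

The derivation of the Boltzmann equation from the motion of hard spheres concerns most initial configurations. It cannot apply to all of them, because reversing the velocities of a gas that has relaxed for some time gives a configuration whose entropy decreases. Such configurations are fragile~\cite{OrbBel}, whereas kinetic behavior is expected to survive small changes of the microscopic state~\cite{Leb}. We examine this expectation when the small change is the worst possible one.

We consider spheres of diameter $\eps$ in the unit torus $\T^d$, $d\geq2$. They move freely between collisions. If two spheres with velocities $v,v_*$ collide, and $\omega$ is the unit vector from the first center to the second, they leave with
\[
v'=v-\big((v-v_*)\cdot\omega\big)\omega,\qquad v_*'=v_*+\big((v-v_*)\cdot\omega\big)\omega .
\]
An evolution is called \emph{regular} if it has finitely many collisions, all binary and non-grazing. This holds on bounded time intervals for almost every initial configuration~\cite{Ale}. We set
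\[
N=\eps^{-(d-1)},\qquad \Lambda=\log(1/\eps),\qquad M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}.
\]

\begin{assumption}[\textbf{Initial state}]\label{as:init}\mbox{}\\
Let $f_0$ be a continuous positive probability density on $\R^d$ with $f_0\leq CM$. The initial configuration $Z=\{(x_i,v_i)\}$ is a Poisson process of intensity $Nf_0(v)\,dx\,dv$, conditioned on the absence of overlaps.
\end{assumption}

For $f_0=M$ this is the Gibbs measure, which the flow preserves. The mean free time is of order one, and the macroscopic state is the empirical measure
\[
\mu_Z(t)=\frac1N\sum_i\delta_{(x_i(t),v_i(t))}.
\]
We compare measures in the bounded Lipschitz distance $\dBL$. ``With high probability'' means with probability tending to $1$ as $\eps\to0$.

Lanford's theorem~\cite{Lan,GalSaiTex} says that, with high probability, $\mu_Z(t)$ is close to the solution of the Boltzmann equation for short times. The derivation has since been extended to the lifespan of regular solutions, for hard spheres~\cite{DenHanMa} and for short-range potentials~\cite{DenJiaWu}. Large deviations are studied in~\cite{BGSS-LD}, and the part played by reversed configurations in~\cite{BGSS-one,Den}. All these statements are statistical. The situation is different for mean-field limits with smooth or mildly singular forces. There one has deterministic theorems~\cite{BraHep,Dob,HauJab}, whose hypotheses tolerate any perturbation of the data that is a high enough power of $1/N$. This raises the following question.

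\medskip
\noindent\emph{Given an accuracy $\vartheta>0$ and a short time $T>0$, is there an exponent $A$ such that, with high probability, every configuration within distance $\eps^A$ of $Z$ follows the Boltzmann equation up to an error $\vartheta$ on $[0,T]$?}
\medskip

There is a natural reason to expect so. A collision multiplies a perturbation by about $1/\eps$, see e.g.~\cite{ZonBeiDel}. A perturbation of size $\eps^A$ should then be felt only by spheres that lie at the end of a chain of about $A$ collisions, and their proportion vanishes as $A\to\infty$. We show that the answer is nevertheless negative, because these few spheres can be used to control all the others. At equilibrium we also identify the precision that is needed, up to a factor $\log\Lambda$ in the number of digits. We know of no earlier answer in either direction.

\subsection{Instability below every polynomial scale}

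Let
\[
\cC=\left\{(v,v_*,v',v_*'):\ v+v_*=v'+v_*',\ |v|^2+|v_*|^2=|v'|^2+|v_*'|^2\right\}.
\]
A point of $\cC$ with $v'\neq v$ is a non-grazing collision with $\omega=(v-v')/|v-v'|$.

\begin{definition}[\textbf{Reachable distributions}]\mbox{}\\
A probability measure $g$ on $\R^d$ is \emph{reachable} if some probability measure $\pi$ on $\cC$ has marginals $\pi_1,\dots,\pi_4$ with
\[
\tfrac12(\pi_1+\pi_2)=f_0\,dv,\qquad \tfrac12(\pi_3+\pi_4)=g .
\]
\end{definition}

In other words, $g$ is obtained by pairing the spheres in any way and letting each pair collide once, at any angle.

\begin{theorem}[\textbf{Steering a typical configuration}]\label{th:steer}\mbox{}\\
There is $c>0$, depending only on $d$, with the following property. Let $Z$ be as in Assumption~\ref{as:init}, let $g$ be reachable, $\vartheta>0$ and $\tau=\Lambda^{-d-6}$. With high probability one can displace at most $N^{1-c}$ spheres of $Z$, each by at most
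\[
\exp\left(-c\,\frac{\Lambda^2}{\log\Lambda}\right)
\]
and without changing any velocity, so that the new configuration $Z'$ has a regular evolution on $[0,\tau]$ and
\[
\boxed{\dBL\big(\mu_{Z'}(\tau),\,dx\otimes g\big)\leq\vartheta .}
\]
\end{theorem}

In the unperturbed gas only a fraction $O(\tau)$ of the spheres collide before time $\tau$, so that $\mu_Z(\tau)\to dx\otimes f_0$.

\begin{remark}[Decrease of entropy]\mbox{}\\
Take $f_0=M$ and let $\pi$ be the law of $(v,-v,|v|e_1,-|v|e_1)$, with $v$ Maxwellian. Then $g$ is carried by a line and has entropy $-\infty$. A typical equilibrium configuration is thus closer than any power of $\eps$ to one in which, shortly afterwards, nearly all spheres move almost parallel to $e_1$. The set of such configurations has exponentially small probability, and yet its $\eps^A$-neighborhood has probability tending to one for every $A$.\hfill$\diamond$
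\end{remark}

\subsection{Stability at a finer scale}

The size of the displacement in Theorem~\ref{th:steer} cannot be made much smaller.

\begin{theorem}[\textbf{Stability}]\label{th:stab}\mbox{}\\
Let $f_0=M$ and $T>0$. There is $C_T$ such that the following holds with high probability. If $Z'$ is obtained by changing each position and velocity in $Z$ by at most $\exp(-C_T\Lambda^2)$, then on $[0,T]$ each sphere has the same sequence of collision partners in $Z'$ as in $Z$, and
\[
\sup_{0\leq t\leq T}\dBL\big(\mu_{Z'}(t),\mu_Z(t)\big)\leq \frac{C_T}{N}.
\]
\end{theorem}

At equilibrium, the number of digits per coordinate that determine the macroscopic evolution on a bounded time interval is therefore $|\log\eps|^{2+o(1)}$.

\begin{remark}[Points left open]\mbox{}\\
A factor $\log\Lambda$ separates the two theorems. We do not follow the perturbed gas after time $\tau$, so what fails in Theorem~\ref{th:steer} is convergence to the Boltzmann solution uniformly in time. Finally, we do not decide whether every $g$ with the momentum and energy of $f_0$ can be attained.\hfill$\diamond$
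\end{remark}

\subsection{Plan of the paper and main ideas}

Section~\ref{sec:prelim} collects a priori bounds. They all come from the fact that collision clusters are dominated by a Poisson process.

In Section~\ref{sec:one} we steer a single sphere, which we call the \emph{cue}. Suppose that it undergoes $K\sim\Lambda/\log\Lambda$ collisions in the unperturbed gas. Its direction after the last one can then be changed by displacing it initially by less than $\eps^{K/2}$. We use this freedom to send it through a polynomially long list of targets. Directing orbits through sensitivity to initial data is an idea from~\cite{ShiOttGreYor}, and perturbing broken lines that join small scatterers is the anti-integrable limit of~\cite{BolMac,Che}. Here the scatterers recoil, so errors in the speed and timing of the cue could accumulate. We prevent this by making every second collision a head-on exchange of velocities, which erases the previous errors to first order.

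In Section~\ref{sec:gas} we run $N^{1-c}$ cues together, so that they visit almost all the spheres concerned. One unplanned collision could ruin a whole route. We bound the number of possible conflicts in every phase-space cell, and then distribute the targets among the cues with the local lemma. This proves Theorem~\ref{th:steer}.

Theorem~\ref{th:stab} is proved in Section~\ref{sec:stab}. The main point is that no cluster has more than $C\Lambda$ collisions.

\section{A priori bounds}\label{sec:prelim}

Constants $c,C$ may change from line to line. They never depend on $\eps$, which is taken small.

\subsection{Collision clusters}

Fix $s\in(0,1]$. The \emph{clusters} of $Z$ on $[0,s]$ are the connected components of the graph joining spheres that collide in this interval. We identify a cluster with its set of initial data. It moves as it would if it were alone. Call a finite configuration $\gamma$ \emph{connected} if, left alone, it forms one cluster, and define a translation invariant measure $\lambda$ by
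\[
\int F\,d\lambda=\sum_{m\geq1}\frac{N^m}{m!}\int F(\gamma)\,\one_{\gamma\text{ connected}}\prod_{i=1}^mf_0(v_i)\,dx_i\,dv_i .
\]
The definition of the initial state gives, for $F\geq0$,
\begin{equation}\label{eq:insert}
\E\sum_{\gamma\subset Z,\ \#\gamma=m}F(\gamma,Z\setminus\gamma)=\frac{N^m}{m!}\int\E\big[F(\gamma,Z)\one_{Z\cup\gamma\text{ has no overlap}}\big]\prod_{i=1}^mf_0(v_i)\,dx_i\,dv_i .
\end{equation}
In particular
\begin{equation}\label{eq:dom}
\E\sum_{\gamma_1,\dots,\gamma_q\text{ distinct clusters}}F(\gamma_1,\dots,\gamma_q)\leq\int F\,d\lambda^{\otimes q}.
\end{equation}
Both formulas extend to spheres or clusters that carry independent random labels.

By~\eqref{eq:insert}, the number of spheres in a set of Poisson intensity $W$ has mean between $(1-C\eps)W$ and $W$, and second factorial moment at most $W^2$. Hence
\begin{equation}\label{eq:var}
\text{its variance is at most } W+C\eps W^2 ,
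\end{equation}
and $\mu_Z(0)\to dx\otimes f_0$ in probability.

The next estimate is standard, see~\cite{BGSS-cl}. We write $|V_\gamma|^2=\sum_{i\in\gamma}|v_i|^2$.

\begin{lemma}[\textbf{Size of clusters}]\label{lem:cluster}\mbox{}\\
For all $m\geq1$ we have $\int\one_{\#\gamma=m}\,e^{|V_\gamma|^2/8}\,d\lambda\leq CN(Cs)^{m-1}$.
\end{lemma}

\begin{proof}
Fix the initial velocities. Exactly $m-1$ collisions join two groups of spheres that were not connected before. Until then each group moves as if it were alone, and its motion commutes with translations.

Given the internal data of the groups, the relative translations for which $i$ and $j$ collide during $dt$ have measure at most $C\eps^{d-1}|v_i(t)-v_j(t)|\,dt$. By conservation of energy the sum over all pairs is at most $C\eps^{d-1}m^{3/2}|V_\gamma|\,dt$. The $m-1$ relative translations and the position of one sphere are volume preserving coordinates. We integrate them from the last to the first. Since the times are ordered, the connected configurations have volume at most
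\[
\frac{\big(C\eps^{d-1}m^{3/2}|V_\gamma|s\big)^{m-1}}{(m-1)!}.
\]
To integrate in the velocities, use $|V_\gamma|^{m-1}\leq(Cm)^{(m-1)/2}e^{|V_\gamma|^2/8}$. The result follows from $m^{2(m-1)}\leq C^m\,m!\,(m-1)!$.
\end{proof}

Call $\gamma$ \emph{tame} if $\#\gamma\leq2d\Lambda$ and $|V_\gamma|\leq\Lambda$. If $Cs\leq1/2$, then~\eqref{eq:dom} and the lemma show that all clusters are tame with high probability. From now until the end of Section~\ref{sec:gas} we take $s=\tau$.

\subsection{Contacts between translated paths}

A \emph{path} is the graph in $[0,\tau]\times\T^d$ of a Lipschitz map defined on a subinterval. Distances between paths are taken in space-time. For a finite union of paths $\Xi$ we put
\[
\|\Xi\|=\sum_{\text{paths}}\left(1+\frac{\text{spatial length}}{\tau}\right).
\]
We also write $\gamma$ for the union of the trajectories of a cluster. Then $\|\gamma\|\leq\#\gamma+\sqrt{\#\gamma}\,|V_\gamma|$, and so $\int\|\gamma\|\,d\lambda\leq CN$.

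\begin{lemma}[\textbf{Measure of contacts}]\label{lem:contact}\mbox{}\\
Let $\Xi'$ consist of $p$ paths of speed at most $V$, with $V\geq1$. Then
\begin{align}
\big|\{y\in\T^d:\dist(\Xi,\Xi'+y)\leq4\eps\}\big|&\leq CpV^d\eps^{d-1}\tau\|\Xi\|,\label{eq:transl}\\
\lambda\{\gamma:\dist(\gamma,\Xi')\leq4\eps\}&\leq CpV^d\tau.\label{eq:hit}
\end{align}
\end{lemma}

\begin{proof}
Extend the paths of $\Xi'$ by constants to $[0,\tau]$. If $y$ lies in the first set, two paths are within $CV\eps$ of each other at a common time. So $y$ lies in a tube of radius $CV\eps$ around the curve traced by their difference, which gives~\eqref{eq:transl}. Integrating against $\lambda$ and using translation invariance gives~\eqref{eq:hit}.
\end{proof}

\subsection{Upper tails}

We will need estimates that hold in polynomially many cells at once. They follow from~\eqref{eq:dom} by taking high moments. The same passage from bounds on correlation functions to the occupation of phase-space cells is used for fermions in~\cite[Section~4.2]{GirRou}.

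\begin{lemma}[\textbf{Moment bound}]\label{lem:moment}\mbox{}\\
Let $b_1,\dots,b_R\geq0$ vanish unless all their arguments are tame, and let
\[
B=\sum_{r\leq R}\ \sum_{\gamma_1,\dots,\gamma_r\ \mathrm{distinct\ clusters}}b_r(\gamma_1,\dots,\gamma_r).
\]
Put $q=\lceil\Lambda\rceil$. Assume that, for every set $\mathcal O$ of at most $qR$ tame connected configurations,
\[
\sum_{r\leq R}\int b_r\,d\Big(\lambda+\sum_{\gamma\in\mathcal O}\delta_\gamma\Big)^{\otimes r}\leq\beta .
\]
Then $\PP(B>e\beta)\leq\eps$.
\end{lemma}

\begin{proof}
Expand $B^q$ as a sum over $q$ tuples. Sort the terms according to which entries coincide, and apply~\eqref{eq:dom} to the distinct clusters. Each entry of the last tuple is either one of at most $qR$ earlier clusters or a new variable integrated against $\lambda$. Summing over these possibilities gives a factor at most $\beta$. By induction $\E B^q\leq\beta^q$, and Markov's inequality applies.
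\end{proof}

\section{Instability: steering one sphere}\label{sec:one}

In this section we send one sphere through a list of targets and control the contacts that may occur among them. Besides $\tau=\Lambda^{-d-6}$ we use
\begin{equation}\label{eq:param}
\begin{gathered}
K=\left\lfloor\frac{\Lambda}{40d(d+8)\log\Lambda}\right\rfloor,\qquad k=4\lceil3\Lambda\rceil+1,\\
\ell_0=\frac{\tau}{2K+2},\qquad \ell=\eps^{1/(20d)},\qquad \kappa=\eps^{1/2}.
\end{gathered}
\end{equation}
Note that $C^K=\eps^{-o(1)}$ for any constant $C$. Let $L$ be the least even integer with $L\ell\geq\tau/2+\ell_0$, and let
\[
\mathcal T=\left\{t\in\left(\tfrac{\tau-\ell_0}2,\tfrac\tau2\right]:\ \tau-t\in\ell\left(\Z+\tfrac12\right)\right\}.
\]
We fix a compact set $\cK\subset\cC\cap\{v'\neq v\}$ and a number $\eta>0$, small in terms of $\cK$. We put $h=1/\lceil1/(\eta\ell)\rceil$. In bounds of the form $C\eta$ or $O(\eta)$ the constant depends only on $d$ and $\cK$. Other constants may depend on $\eta$ as well.

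\subsection{Routes and relays}

A \emph{route} consists of a collision $(a,b,a',b')\in\cK$, a time $\bar t_0\in\mathcal T$ and a point $P_0\in\T^d$. We attach to it the reference velocities
\[
(\bar u_n,\bar w_n,\bar w_n')=\begin{cases}(a,a,a')&n\text{ odd},\\ (a',b,b')&n\text{ even},\end{cases}
\]
and, for $n\geq0$, the times $\bar t_n=\bar t_0+n\ell$ and the points $P_{n+1}=P_n+\ell\bar u_n$. Here $\bar u_n$ is the velocity of the cue after its collision number $n$, and $\bar w_n,\bar w_n'$ are the velocities of target $n$ before and after. Odd collisions exchange velocities. Two consecutive steps turn targets of velocities $a,b$ into targets of velocities $a',b'$, and leave the velocity of the cue unchanged. Everything happens within distance $C\tau$ of $P_0$, so we compute in $\R^d$.

A \emph{relay} is a motion in which a cue collides successively with targets numbered $-K,-K+1,\dots$, all other contacts being ignored. We use the following notation.
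\begin{itemize}
\item $y_n(t)$ is the incoming line of target $n$, and $w_n$ is its velocity.
\item $t_n$ is the collision time, and $\omega_n$ is the unit vector from the cue to the target.
\item $u_{n-1}$ and $u_n$ are the velocities of the cue before and after the collision.
\end{itemize}
A relay is characterized by
\begin{equation}\label{eq:omega}
\omega_n=\frac{u_{n-1}-u_n}{|u_{n-1}-u_n|}
\end{equation}
together with
\begin{equation}\label{eq:step}
\begin{gathered}
(u_n-u_{n-1})\cdot(u_n-w_n)=0,\qquad (t_{n+1}-t_n)(u_n-w_{n+1})=r_n,\\
r_n:=y_{n+1}(t_n)-y_n(t_n)-\eps(\omega_{n+1}-\omega_n).
\end{gathered}
\end{equation}
Target $n$ leaves with velocity $w_n'=w_n+u_{n-1}-u_n$. We denote by $Y_n$ and $R_n$ its paths before and after $t_n$, and by $F_n$ the path of the cue between $t_n$ and $t_{n+1}$. The initial flight is $F_{-K-1}$. All paths are cut at time $\tau$.

\begin{lemma}[\textbf{Aiming at the next target}]\label{lem:aim}\mbox{}\\
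Let $u_{n-1},w_n,w_{n+1}$ be near their reference values, and let $r_n$ lie in a narrow cone around $\bar u_n-\bar w_{n+1}$. Then~\eqref{eq:step} has a unique solution $(u_n,t_{n+1}-t_n)$ with $u_n$ near $\bar u_n$. It is smooth in the data, and its two components are homogeneous in $r_n$ of degrees $0$ and $1$. The map $r_n/|r_n|\mapsto u_n$ is a diffeomorphism onto an open part of the sphere of diameter $[u_{n-1},w_n]$. All this is uniform over $\cK$.
\end{lemma}

\begin{proof}
The equations say that $u_n$ lies on that sphere and on the half-line $w_{n+1}+\R_+r_n$. The conservation laws give $(a-a')\cdot(a'-b)=0$, and therefore
\[
(\bar u_n-\bar w_{n+1})\cdot(2\bar u_n-\bar u_{n-1}-\bar w_n)=|a-a'|^2
\]
for both parities of $n$. The second factor is normal to the sphere, so the intersection is transversal.
\end{proof}

\begin{lemma}[\textbf{Separation from the cue}]\label{lem:sep}\mbox{}\\
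Consider a relay whose velocities are within $C\eta$ of the reference ones. Assume that $t_{-K}\leq(1+C\eta)\ell_0$, and that $t_{n+1}-t_n$ equals $(1+O(\eta))\ell_0$ for $n<0$ and $(1+O(\eta))\ell$ for $n\geq0$. Then, up to the time of the last collision:
\begin{enumerate}
\item[(a)] for $t>t_n$ the cue does not touch target $n$, and their distance is at least $c(t-t_n)$;
\item[(b)] the cue does not touch target $n$ before $t_n$ if $n\leq0$, nor during $[t_{n-1},t_n)$ if $n\geq1$;
\item[(c)] targets $n$ and $n+1$ do not touch during $[t_n,t_{n+1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two spheres cannot touch again while both move freely after their collision, and the same holds backwards in time.

Next, project on the direction of $a-a'$. There $a$ and $b'$ have the same component, and so do $a'$ and $b$. The projected velocity of the cue relative to the outgoing target $n$ is thus $O(\eta)$ on $F_{n+1},F_{n+3},\dots$. On $F_n,F_{n+2},\dots$ it has a fixed sign and size $|a-a'|+O(\eta)$. These last flights fill at least a third of any interval $[t_n,t]$, which proves (a).

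The same argument backwards in time proves (b). During $[t_n,t_{n+1}]$ the two targets lie on opposite sides of the cue, at projected distances at least $c(t-t_n)$ and $c(t_{n+1}-t)$ from it. This proves (c).
\end{proof}

The remaining contacts will be excluded by the following observation. Let $\xi$ be a uniform motion, and suppose that
\begin{equation}\label{eq:near}
|x+(t-t_*)w-\xi(t)|\leq\rho\quad\text{for some $t$ with }|t-t_*|\geq c\ell .
\end{equation}
Dividing by $t-t_*$, we see that $w$ is within $C\rho/\ell$ of a line of $\R^d$ that depends only on $x,t_*,\xi$. Let $w$ be random, with a bounded density either on a bounded subset of $\R^d$ or on a sphere of radius of order one. Then
\begin{equation}\label{eq:nearprob}
\text{the event~\eqref{eq:near} has probability at most } C(\rho/\ell)^{1/2}.
\end{equation}

\subsection{Amplifiers}

The first $K+1$ collisions of the cue must already be present in the unperturbed gas.

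\begin{definition}[\textbf{Amplifier}]\mbox{}\\
An \emph{amplifier} for a route is a relay with targets $-K,\dots,0$ such that:
\begin{enumerate}
\item[(A1)] $|t_n-\bar t_0-n\ell_0|\leq\eta\ell_0$ for $n<0$, and $|t_0-\bar t_0|\leq\eta\ell$;
\item[(A2)] $|u_n-\bar u_n|\leq\eta$ and $|w_n-\bar w_n|\leq C_0\eta$ for all $n$, with $C_0$ a large constant depending on $\cK$;
\item[(A3)] distinct targets stay at distance at least $\eps^{1/3}$ during $[0,\tau]$.
\end{enumerate}
\end{definition}

These conditions are translation invariant. By (A3) and Lemma~\ref{lem:sep}, an amplifier is a true hard-sphere motion up to time $t_0$. Its initial data therefore form a connected configuration, which determines the relay. We identify the two.

\begin{lemma}[\textbf{Abundance of amplifiers}]\label{lem:amp}\mbox{}\\
The amplifiers for which $y_0(\bar t_0)$ lies in a given cube of side $h$ have $\lambda$-measure at least $cNh^d\ell^{3/2}$.
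\end{lemma}

\begin{proof}
We choose the initial data of the cue, and then the parameters $(t_n,\omega_n,w_n)$ one after the other. In these variables target $n$ contributes the measure
\[
N\eps^{d-1}\big((u_{n-1}-w_n)\cdot\omega_n\big)_+f_0(w_n)\,dt_n\,d\omega_n\,dw_n ,
\]
and $N\eps^{d-1}=1$.

We may use instead $u_n$ and the position of $w_n$ in the hyperplane $(w_n-u_n)\cdot\omega_n=0$. The Jacobian of this change is bounded above and below. If $u_{n-1}$ and $u_n$ satisfy (A2), the hyperplane passes within $C\eta$ of $\bar w_n$. For $C_0$ large, the choices allowed by (A1) and (A2) thus have measure at least $c\ell_0$ when $n<0$, and at least $c\ell$ when $n=0$.

We now impose (A3). By Lemma~\ref{lem:sep}(a), the new target is far from the previous ones when $|t-t_n|\leq c\ell$. Under the normalized measure and given $t_n$, the velocity $w_n$ has a bounded density. Given also $w_n$, the velocity $w_n'$ has a bounded density on the sphere of diameter $[u_{n-1},w_n]$. By~\eqref{eq:nearprob}, condition (A3) removes a fraction at most $CK(\eps^{1/3}/\ell)^{1/2}\leq1/2$ of the choices.

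The initial position of the cue only translates the relay, and contributes $h^d$. The total measure is at least $cNh^d\ell(c\ell_0)^K$, and
\[
(c\ell_0)^K\geq\Lambda^{-(d+8)K}\geq\ell^{1/2}.\qedhere
\]
\end{proof}

\subsection{Construction of the relay}

A list $z=(z_0,\dots,z_L)$ is \emph{admissible} for a route if $z_0$ is an amplifier, each $z_n$ with $n\geq1$ is a line $y_n$ with $|w_n-\bar w_n|\leq\eta$, and
\[
|y_n(\bar t_n)-P_n|\leq3\sqrt d\,\eta\ell\qquad\text{for }0\leq n\leq L.
\]
We cut a relay into \emph{pieces}. The piece $\Xi_0$ is the union of all paths of index at most $0$, and $\Xi_n=Y_n\cup R_n\cup F_n$ for $n\geq1$. A piece consists of at most $CK$ paths of bounded speed. Its \emph{window} is $I_n=[n-k,n+k]\cap[0,L]$.

\begin{proposition}[\textbf{Steering one sphere}]\label{pr:steer}\mbox{}\\
To each admissible list one can associate a solution of~\eqref{eq:omega}--\eqref{eq:step}, for $-K\leq n<L$, with the given incoming lines and the following properties.
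\begin{enumerate}
\item[(i)] All velocities are within $C\eta$ of the reference ones, and $|t_n-\bar t_n|\leq C\eta\ell$ for $n\geq0$.
\item[(ii)] The cue has the same initial velocity as in $z_0$, and its initial position differs by at most $\eps^{K/2}$.
\item[(iii)] Let $(\tilde t_{n+1},\tilde u_n)$ be the values in $z_0$ for $n<0$, continued to $n\geq0$ by solving~\eqref{eq:step} with $\eps=0$. They depend only on the $z_m$ with $m\leq\max(n+1,0)$, and they are within $C\kappa$ of $(t_{n+1},u_n)$.
\item[(iv)] If two admissible lists agree on $I_n$, the corresponding paths of their pieces $\Xi_n$ are within Hausdorff distance $C\eps^2$.
\item[(v)] If two admissible lists are translates of each other, so are the two solutions.
\end{enumerate}
\end{proposition}

By (i) and the definitions of $L$ and $\mathcal T$, we have $t_{L-1}>\tau$, and no collision time is within $\ell/4$ of $\tau$. The last targets of the list only serve as aiming marks.

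\begin{proof}
\textbf{The recursion.} Let $\omega=(\omega_{-K},\dots,\omega_L)$ be any sequence of unit vectors. Starting from the values $(t_{-K},u_{-K-1})$ of $z_0$, we solve~\eqref{eq:step} step by step with Lemma~\ref{lem:aim}.

For $n<0$ we compare with $z_0$, which solves the same recursion for its own sequence $\omega^0$. Each step is Lipschitz in the variables $(t/\ell_0,u)$, and the sequence enters only through $\eps\omega/\ell_0$. The deviations are thus at most $C^K\eps/\ell_0$, and the recursion stays in the domain of Lemma~\ref{lem:aim}.

For $n\geq0$ put
\[
\theta_n=\frac{t_n-\bar t_n}{\ell},\qquad \xi_n=\frac{y_n(\bar t_n)-P_n}{\ell},\qquad X_n=(\theta_n,u_{n-1}-\bar u_{n-1}).
\]
Then
\[
\frac{r_n}{\ell}=\bar u_n+\xi_{n+1}-\xi_n+(\theta_n-1)w_{n+1}-\theta_nw_n-\frac\eps\ell(\omega_{n+1}-\omega_n).
\]
The recursion takes the form $X_{n+1}=G_n(X_n,D_n)$, where
\[
D_n=\Big(\xi_n,\ \xi_{n+1},\ w_n-\bar w_n,\ w_{n+1}-\bar w_{n+1},\ \frac\eps\ell(\omega_{n+1}-\omega_n)\Big)=O(\eta).
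\]
The map $G_n$ is smooth near the origin, vanishes there, and depends only on the parity of $n$.

Let $n$ be odd and $D_n=0$. Then $r_n=\ell(1-\theta_n)(a-b)$, and~\eqref{eq:step} is solved by $u_n=a$ and $t_{n+1}=\bar t_{n+1}$, whatever $X_n$ is. Hence $G_n(X,0)=0$, so both $G_n$ and $\partial_XG_n$ are $O(\eta)$ for odd $n$.

Since $X_0=O(\eta)$, it follows that $X_n=O(\eta)$ for all $n$. Moreover, any two consecutive steps contract by a factor $C\eta\leq1/4$. For the difference $\delta$ between two solutions we get, when $0\leq m\leq n$,
\begin{equation}\label{eq:decay}
|\delta X_n|\leq C2^{m-n}|\delta X_m|+C\sum_{m\leq i<n}2^{i-n}|\delta D_i| .
\end{equation}

\medskip\noindent\textbf{The fixed point.} Let $\Gamma_n(\omega)$ be the right-hand side of~\eqref{eq:omega}. We have $C^K\eps/\ell\ll\kappa$. For a fixed list and two sequences, the above estimates therefore give
\begin{equation}\label{eq:lip}
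|\delta t_{n+1}|+|\delta u_n|+|\delta\Gamma_n|\leq\kappa\max_{m\leq n+1}|\delta\omega_m| .
\end{equation}
Fix $\omega_L=e_1$. Then $\Gamma$ is a contraction in the other components, and its unique fixed point defines our solution.

Property (i) has been proved. Property (v) holds because only differences of the lines enter~\eqref{eq:step}. For (iii), apply~\eqref{eq:lip} to the fixed point and to the sequence that equals $\omega^0_n$ for $n\leq0$ and $\omega_0^0$ for $n>0$.

For $n<0$, both $\omega$ and $\omega^0$ satisfy $\omega_n=\Gamma_n(\omega)$. So the quantity $\max_{m\leq n}|\omega_m-\omega_m^0|$ gains a factor $\kappa$ each time $n$ decreases from $0$ towards $-K$. The initial position of the cue is
\[
y_{-K}(t_{-K})-\eps\omega_{-K}-t_{-K}u_{-K-1},
\]
and it has therefore moved by at most $2\eps\kappa^K$. This is (ii).

\medskip\noindent\textbf{Locality.} Let two lists agree on an interval $I$, which we extend down to $-K$ if it contains $0$. Let $E(I)$ be the maximum of $|\delta\omega_m|+|\delta t_m|+|\delta u_{m-1}|$ over $m\in I$. Form $I'$ by removing $\lceil3\Lambda\rceil$ indices from each end of $I$ that is not $-K$ or $L$. By~\eqref{eq:decay}, \eqref{eq:omega} and the bound on the steps $n<0$,
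\[
E(I')\leq C2^{-3\Lambda}+C\kappa E(I)\leq C\eps^2+C\kappa E(I).
\]
Start from $I_n$ and apply this four times. We obtain $E\leq C\eps^2$ on an interval that contains all the indices entering $\Xi_n$, which proves (iv).
\end{proof}

\subsection{Contacts within a relay}

The following pairs of paths are called \emph{risky}:
\begin{enumerate}
\item[(1)] $Y_m$ with $m\geq1$, against $Y_n$ with $n\leq m-1$, or against $R_n$ or $F_n$ with $n\leq m-2$;
\item[(2)] $R_m$ with $m\geq0$, against $R_n$ with $n<m$.
\end{enumerate}
No other pair can give an unwanted contact before time $\tau$. Indeed, Lemma~\ref{lem:sep} covers the other pairs involving the cue, as well as the pair $(R_{m-1},Y_m)$. The pairs that remain involve two targets of the amplifier and not $R_0$. They are covered by (A3) and Proposition~\ref{pr:steer}(iii).

\begin{lemma}[\textbf{Risky pairs rarely meet}]\label{lem:risky}\mbox{}\\
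Fix $z_0$ and the velocities $w_1,\dots,w_L$ in an admissible list. Let the points $y_n(\bar t_n)$, $n\geq1$, be independent and uniform in the cubes $P_n+[0,h)^d$. Then a given risky pair is at distance at most $4\eps$ with probability at most $\eps^{1/5}$.
\end{lemma}

\begin{proof}
In case (1), condition on $z_0,\dots,z_{m-1}$. By Proposition~\ref{pr:steer}(iii) this fixes the second path up to $C\kappa$. The point $y_m(\bar t_m)$ must then lie in a tube of volume $C\kappa^{d-1}$. This has probability at most $C\kappa h^{-d}\leq\eps^{1/5}$.

In case (2) we may assume $t_m<\tau$, so that $m<L$. Condition on $z_0,\dots,z_m$. This fixes $R_n$, the starting point of $R_m$ and $u_{m-1}$, all up to $C\kappa$. The vector $y_{m+1}(\tilde t_m)-y_m(\tilde t_m)$ has length of order $\ell$ and is uniform in a cube of side $h$. By Lemma~\ref{lem:aim}, the velocity $w_m+\tilde u_{m-1}-\tilde u_m$ then has a bounded density on a sphere. It is within $C\kappa$ of $w_m'$.

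By Lemma~\ref{lem:sep}(a) the two paths can meet only after time $t_m+c\ell$. Thus~\eqref{eq:nearprob} bounds the probability by $C(\kappa/\ell)^{1/2}\leq\eps^{1/5}$.
\end{proof}

\section{Instability: steering the gas}\label{sec:gas}

Here we prove Theorem~\ref{th:steer}. We sort the spheres into pools, estimate the possible conflicts between relays drawn from these pools, and choose relays that avoid them all.

\subsection{Pools of targets and amplifiers}

Let $\pi$ be a measure on $\cC$ associated with $g$. Choose the compact set $\cK$ so that
\[
\pi\big(\{v'\neq v\}\setminus\cK\big)\leq\vartheta/8 .
\]
Split $\cK$ into finitely many Borel sets of diameter at most $\eta$. Let $\cK_1,\dots,\cK_J$ be those for which $p_j:=\pi(\cK_j)/2$ is positive, and pick $(a_j,b_j,a_j',b_j')\in\cK_j$. Let $f_{j,n}$ be one half of the first marginal of $\pi|_{\cK_j}$ if $n$ is odd, and one half of the second marginal if $n$ is even. These measures have mass $p_j$.

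We use the routes $\phi=(j,\bar t_0,P_0)$ with $\bar t_0\in\mathcal T$ and $P_0\in h\Z^d/\Z^d$. A \emph{slot} is a pair $(\phi,n)$ with $0\leq n\leq L$. Set
\[
W_\phi=\frac{2Np_jh^d}{L\,\#\mathcal T}.
\]
There are at most $C\eps^{-1/10}$ slots, and
\begin{equation}\label{eq:W}
c\eps^{-9/10}\leq W_\phi\leq\frac{CNh^d\ell^2}{\ell_0\tau},\qquad \sum_\phi W_\phi\leq\frac NL .
\end{equation}

We define the pools by means of auxiliary random labels.

\medskip\noindent\textbf{Targets.} A sphere of velocity $v$ receives the label $(j,\bar t_0,n)$, $1\leq n\leq L$, with probability
\[
\frac{2}{L\,\#\mathcal T}\,\frac{df_{j,n}}{f_0\,dv}(v).
\]
These probabilities sum to at most one. A labeled sphere is attached to the unique $P_0$ for which its free position at time $\bar t_n$ lies in $P_n+[0,h)^d$. The pool $\cA_{\phi,n}$ consists of the spheres attached to $(\phi,n)$ that have no collision during $[0,\tau]$.

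\medskip\noindent\textbf{Amplifiers.} A cluster is \emph{eligible} for $\phi$ if it is an amplifier for $\phi$ with $y_0(\bar t_0)\in P_0+[0,h)^d$. It is eligible for at most $J$ routes. By Lemma~\ref{lem:amp} and~\eqref{eq:W}, the eligible configurations have $\lambda$-measure $A_\phi\geq4JW_\phi$. We can therefore give each cluster at most one label, an eligible cluster receiving $\phi$ with probability $4W_\phi/A_\phi$. The clusters labeled $\phi$ form the pool $\cA_{\phi,0}$.

\medskip
Every cluster lies in at most one pool. The restriction of $\lambda$ to the slot $(\phi,n)$ equals $W_\phi\nu_{\phi,n}$ for $n\geq1$ and $4W_\phi\nu_{\phi,0}$ for $n=0$, where the $\nu_{\phi,n}$ are probability measures. We call $\phi$ \emph{supplied} if $\#\cA_{\phi,0}\geq W_\phi$.

\begin{lemma}[\textbf{Size of the pools}]\label{lem:pools}\mbox{}\\
With high probability, $\#\cA_{\phi,n}\geq(1-1/k)W_\phi$ for all $\phi$ and all $n\geq1$, and all but a fraction $o(1)$ of the routes are supplied.
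\end{lemma}

\begin{proof}
By~\eqref{eq:var}, the probability that fewer than $(1-1/(2k))W_\phi$ spheres are attached to $(\phi,n)$ is at most $Ck^2\eps^{9/10}$.

Let $B$ count those among them that belong to tame clusters of at least two spheres. By translation invariance and Lemma~\ref{lem:cluster}, the corresponding integral against $\lambda$ is at most $C\tau W_\phi$. Lemma~\ref{lem:moment} applies with $\beta=C\tau W_\phi+C\Lambda^2$. It shows that $B\leq W_\phi/(2k)$ except with probability $\eps$. A union bound over the slots gives the first assertion.

An amplifier inserted into $Z$ is a cluster of the union, provided that it does not touch the motion of $Z$. It has $K+2$ spheres, of speed at most $C\sqrt K$. By~\eqref{eq:insert}, \eqref{eq:dom} and~\eqref{eq:hit},
\[
\E\,\#\cA_{\phi,0}\geq4W_\phi\big(1-CK^{1+d/2}\tau\big)=4W_\phi(1-o(1)).
\]
The second factorial moment is at most $(4W_\phi)^2$. By Chebyshev's inequality each route is supplied with probability $1-o(1)$, and Markov's inequality concludes the proof.
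\end{proof}

\subsection{Counting conflicts}

Let $z=(z_m)_{m\in I}$ be a partial list for the route $\phi$. We complete it with the reference lines $P_m+(t-\bar t_m)\bar w_m$ and, if $0\notin I$, with a fixed eligible amplifier that is translated along with $P_0$. For $I=I_n$, we write $\Xi_{\phi,n}(z)$ for piece $n$ of the resulting relay. Two unions of paths \emph{conflict} if their distance is at most $3\eps$. Let $\nu_{\phi,I}=\bigotimes_{m\in I}\nu_{\phi,m}$.

\begin{lemma}[\textbf{Pieces are spread out}]\label{lem:spread}\mbox{}\\
For any union of paths $\Xi$, and for fixed $j$, $\bar t_0$ and $n$,
\[
\sum_{P_0}\nu_{\phi,I_n}\big\{z:\Xi_{\phi,n}(z)\text{ conflicts with }\Xi\big\}\leq C\Lambda^{d+1}h^{-d}\eps^{d-1}\tau\|\Xi\| .
\]
\end{lemma}

\begin{proof}
Each $\nu_{\phi,m}$ is a translation invariant measure restricted by the condition $y_m(\bar t_m)\in P_m+[0,h)^d$. Let $\nu^+$ be the product measure obtained by enlarging the cubes to $P_m+[-h/k,h)^d$. Its mass is at most $(1+1/k)^{d(2k+1)}\leq C$. Its translate by any $y\in Q:=[0,h/k)^d$ dominates $\nu_{\phi,I_n}$.

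By Proposition~\ref{pr:steer}(iv) and (v), the piece $\Xi_{\phi,n}(z+y)$ is within $C\eps^2$ of $\Xi_{\phi,n}(z)+y$. The term $P_0$ of the sum is thus at most
\[
\frac1{|Q|}\int\big|\{y\in Q:\dist(\Xi,\Xi_{\phi,n}(z)+y)\leq4\eps\}\big|\,d\nu^+(z).
\]
The routes with different $P_0$ are translates of each other, and the cubes $P_0+Q$ are disjoint. We sum over $P_0$ and apply~\eqref{eq:transl} with $p\leq CK$.
\end{proof}

For contacts between nearby pieces of the same relay we use the windows
\[
J_m=[m-3k,m+k]\cap[0,L].
\]
Consider the risky pairs whose indices $n<m$ satisfy $\max(n,0)\geq m-2k$. A partial list on $J_m$ is \emph{self-conflicting} if one of these pairs conflicts. By Proposition~\ref{pr:steer}(iv), their paths depend on the completion only up to $C\eps^2$. Lemma~\ref{lem:risky} therefore gives
\begin{equation}\label{eq:self}
\nu_{\phi,J_m}\{\text{self-conflicting lists}\}\leq C\Lambda\eps^{1/5}.
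\end{equation}

Give a partial list $z$ for $\phi$ the weight $\varpi(z)=W_\phi^{-\#z}$. In the next formula lists are taken from the pools, $\gamma$ runs over tame clusters, and no cluster appears twice in a term. We define the \emph{load} of a slot by
\begin{align*}
B_{\phi,n}={}&\sum_{z\text{ on }J_n}\varpi(z)\,\one_{z\text{ self-conflicting}}\\
&+\sum_{z\text{ on }I_n}\varpi(z)\sum_{\gamma}\one_{\Xi_{\phi,n}(z)\text{ conflicts with }\gamma}\\
&+\sum_{z\text{ on }I_n}\varpi(z)\sum_{\phi',n'}W_{\phi'}\sum_{z'\text{ on }I_{n'}}\varpi(z')\,\one_{\Xi_{\phi,n}(z)\text{ conflicts with }\Xi_{\phi',n'}(z')}.
\end{align*}

\begin{lemma}[\textbf{All loads are small}]\label{lem:load}\mbox{}\\
With high probability, $B_{\phi,n}\leq C\Lambda^{d+2}\tau=C\Lambda^{-4}$ for every slot.
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:moment}, with $R=4k+2$ and $\#\mathcal O\leq C\Lambda^2$. Replace the clusters by the measure $\lambda+\sum_{\mathcal O}\delta_\gamma$. The weighted sum over lists on a window $I$ becomes an integral against a measure with two parts.
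\begin{itemize}
\item The \emph{main part} uses no element of $\mathcal O$. It is at most $4\nu_{\phi,I}$.
\item The \emph{remainder} has mass at most $C/W_\phi$ times the number of elements of $\mathcal O$ in the slots of the window. By~\eqref{eq:W} this is at most $\eps^{1/2}$.
\end{itemize}
In particular, Lemma~\ref{lem:spread} shows that if $\|\Xi\|\leq C\Lambda^2$, then
\begin{equation}\label{eq:single}
\text{the lists $z$ whose piece conflicts with $\Xi$ have mass at most }C\eps^{1/2}.
\end{equation}

By~\eqref{eq:self}, the first term of the load contributes at most $C\Lambda\eps^{1/5}$.

In the second term, integrating $\gamma$ against $\lambda$ gives $CK\tau$ by~\eqref{eq:hit}. The elements $\gamma\in\mathcal O$ give $C\Lambda^2\eps^{1/2}$ by~\eqref{eq:single}.

In the third term, first take the main part for $z'$. Apply Lemma~\ref{lem:spread} with $\Xi=\Xi_{\phi,n}(z)$, for which $\|\Xi\|\leq C\Lambda$. Since
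\[
\sum_{j,\bar t_0}(L+1)\,W_{\phi'}h^{-d}\leq2N,
\]
we obtain $C\Lambda^{d+2}\tau$.

It remains to take the remainder for $z'$. An element of $\mathcal O$ lies in at most $2k+1$ windows. Multiplied by $W_{\phi'}$ and summed over all $(\phi',n')$, the remainders thus have mass at most $C\Lambda^3$. By~\eqref{eq:single} they contribute $C\Lambda^3\eps^{1/2}$.

Lemma~\ref{lem:moment} now applies with $\beta=C\Lambda^{d+2}\tau$, and we conclude by a union bound over the slots.
\end{proof}

\subsection{Choice of the relays}

We need the local lemma for random injections~\cite{ErdSpe,LuSze}, in the following form. Its short proof is given in Appendix~\ref{app:LLL}.

Let $\sigma_s$ be finitely many independent, uniformly random injections between finite sets. A \emph{pattern} is a consistent set of requirements $\sigma_s(i)=z$. Such a requirement uses the \emph{row} $(s,i)$ and the \emph{column} $(s,z)$.

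\begin{lemma}[\textbf{Local lemma}]\label{lem:LLL}\mbox{}\\
Consider a family of forbidden patterns, each with at most $r$ requirements. Assume that, for every row and every column, the forbidden patterns that use it have total probability at most $1/(8r)$. Then some choice of the injections avoids all forbidden patterns.
\end{lemma}

Fix a configuration and labels for which all clusters are tame and the conclusions of Lemmas~\ref{lem:pools} and~\ref{lem:load} hold. Give each supplied route $\lfloor(1-2/k)W_\phi\rfloor$ relays. For each of its slots we choose an injection of these relays into the pool. This gives each relay an admissible list, and the lists are pairwise disjoint. We forbid the following patterns.
\begin{enumerate}
\item[(F1)] A relay receives a self-conflicting list on some $J_n$.
\item[(F2)] A relay receives a list $z$ on some $I_n$ whose piece conflicts with a cluster not in $z$.
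\item[(F3)] Two distinct relays, or one relay on two disjoint windows, receive lists whose pieces conflict.
\end{enumerate}
Each pattern has at most $r=4k+2$ requirements. Its \emph{weight} is the product of the weights $\varpi$ of its lists.

\begin{proposition}[\textbf{An assignment without conflicts}]\label{pr:assign}\mbox{}\\
Some choice of the injections avoids (F1)--(F3).
\end{proposition}

\begin{proof}
A row belongs to at most $Ck$ windows of its relay. The forbidden patterns using it have total weight at most $Ck\max B_{\phi,n}$, which is at most $C_1\Lambda^{-3}$ for some constant $C_1$.

Each requirement in a slot uses one row and one column. The weights of the columns of $\cA_{\phi,n}$ therefore sum to at most $C_1\Lambda^{-3}W_\phi$. Delete the columns of weight larger than $C_1k\Lambda^{-3}$. There are at most $W_\phi/k$ of them, so at least $(1-2/k)W_\phi$ columns remain.

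Choose uniformly random injections into the reduced pools. A pattern has at most two requirements in each slot. Its probability is thus at most $(1-3/k)^{-r}\leq C$ times its weight. Every row and every column is now used with total probability at most $C\Lambda^{-2}\leq1/(8r)$, and Lemma~\ref{lem:LLL} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{th:steer}}

Take the lists given by Proposition~\ref{pr:assign} and apply Proposition~\ref{pr:steer} to each of them. Let $Z'$ be obtained from $Z$ by displacing the cues accordingly. By~\eqref{eq:W} there are at most $N/L\leq N^{1-c}$ cues. Each moves by at most
\[
\eps^{K/2}\leq\exp\left(-c\Lambda^2/\log\Lambda\right),
\]
where $c$ depends only on $d$.

Let the spheres in the lists follow their relays, and let all unused clusters move as they do in $Z$. By Proposition~\ref{pr:steer}(iv), each true piece is within $C\eps^2$ of the piece computed from its window. We check that there is no unplanned contact.
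\begin{itemize}
\item Two unused clusters do not touch, since they are distinct clusters of $Z$.
\item A relay does not touch an unused cluster, by (F2).
\item Two relays do not touch, by (F3). The same holds for two pieces of one relay whose indices differ by more than $2k$.
\item Any other contact within a relay would come from a risky pair excluded by (F1).
\end{itemize}
This motion is therefore the hard-sphere evolution of $Z'$ on $[0,\tau]$, and it is regular.

We finally compare $\mu_{Z'}(\tau)$ with $\mu_Z(0)$. By Lemma~\ref{lem:cluster}, with high probability only $o(N)$ spheres belong to clusters of size at least two. The spheres that move freely contribute $o(1)$ to the difference, because $\tau\to0$.

Each relay of a supplied route hits $(1-o(1))L/2$ targets of each parity before time $\tau$. These targets stay within $C\tau$ of $P_0$. Up to $C\eta$, their velocities change from $a_j$ to $a_j'$ or from $b_j$ to $b_j'$. The points $P_0$ form a grid of mesh $h$, and all but a fraction $o(1)$ of the routes are supplied. Hence, in the bounded Lipschitz norm,
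\[
\mu_{Z'}(\tau)-\mu_Z(0)=dx\otimes\sum_{j=1}^Jp_j\big(\delta_{a_j'}+\delta_{b_j'}-\delta_{a_j}-\delta_{b_j}\big)+O(\eta)+o(1).
\]
On the other hand,
\[
g-f_0\,dv=\frac12\int_{\{v'\neq v\}}\big(\delta_{v'}+\delta_{v_*'}-\delta_v-\delta_{v_*}\big)\,d\pi ,
\]
which differs from the sum over $j$ by at most $\vartheta/4+C\eta$. Recall that $\mu_Z(0)\to dx\otimes f_0$. The constants multiplying $\eta$ depend only on $d$ and $\cK$, so the theorem follows by taking $\eta$ small. \qed

\section{Stability}\label{sec:stab}

We now take $f_0=M$ and prove Theorem~\ref{th:stab}. Split $[0,T]$ into finitely many intervals of equal length $s$, with $4Cs\leq1$ for the constant $C$ of Lemma~\ref{lem:cluster}. By invariance of the measure, it is enough to prove the probabilistic estimates on $[0,s]$. With high probability all clusters on $[0,2s]$ are tame, so that all speeds are at most $\Lambda$.

\subsection{Non-degeneracy of the collisions}

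The \emph{gap} of a pair is $|x_i-x_j|-\eps$. We keep $\ell=\eps^{1/(20d)}$ and set $\delta=\eps^{10d}$. The \emph{successor} of a collision is the next collision in $[0,s]$ that involves one of its two spheres. A collision is \emph{long} if it has no successor within time $\ell$.

\begin{lemma}[\textbf{Typical trajectories}]\label{lem:typical}\mbox{}\\
There is $R_0$ such that, with high probability, the following hold on $[0,s]$.
\begin{enumerate}
\item[(a)] At each time at most one gap is smaller than $\delta$, and such a gap varies at speed at least $\delta$. There is no such gap at times $0$ and $s$.
\item[(b)] Every collision has relative speed at least $\eps/\ell^2$.
\item[(c)] From any collision one reaches a long collision by passing to the successor at most $R_0$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal D_\rho$ be the set of configurations that have two gaps below $\rho$, or one gap below $\rho$ varying at speed less than $\rho$. By~\eqref{eq:insert}, $\PP(\mathcal D_{2\delta})\leq CN^4\delta^2$.

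During free motion a gap has first derivative at most $2\Lambda$ and second derivative at most $C\Lambda^2/\eps$. Its speed is unchanged when the pair itself collides. If another pair collides, there is a second small gap. A trajectory that enters $\mathcal D_\delta$ therefore spends a time at least $c\delta\eps/\Lambda^2$ in $\mathcal D_{2\delta}$. By invariance this has probability at most $CN^4\delta\Lambda^2/\eps=o(1)$. At a fixed time, a gap below $\delta$ has probability at most $CN\delta$. This proves (a).

By invariance and~\eqref{eq:insert}, the expected number of collisions of relative speed less than $\rho$ is at most $CN^2\eps^{d-1}\rho^{d+1}$. For $\rho=\eps/\ell^2$ this equals $C\eps^2\ell^{-2(d+1)}=o(1)$, which is (b).

For (c), consider the intervals of length $2\ell^{1/2}$ that start at multiples of $\ell^{1/2}$. By Lemma~\ref{lem:cluster}, with high probability no cluster on any of them has more than $100d^2$ spheres. Such a cluster stays in a small ball, so it moves as it would in $\R^d$. By~\cite{BurFerKon}, the total number of collisions of $m$ identical spheres in $\R^d$ is bounded in terms of $m$ and $d$ only. Let $R_0$ be this bound for $m\leq100d^2$. A run of $R_0+1$ successive collisions, each within time $\ell$ of the previous one, would lie in one such cluster. This is impossible.
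\end{proof}

\subsection{The number of collisions in a cluster}

For a cluster of about $\Lambda$ spheres the deterministic bound of~\cite{BurFerKon} is far too large. We use expansion of volume instead.

\begin{proposition}[\textbf{Few collisions per cluster}]\label{pr:count}\mbox{}\\
With high probability, every cluster on $[0,s]$ has at most $C\Lambda$ collisions.
\end{proposition}

\begin{proof}
We may restrict to tame clusters that satisfy Lemma~\ref{lem:typical}. Consider one with $m$ spheres and $n$ collisions. A collision is the successor of at most two others, and at most $m$ long collisions occur after time $s-\ell$. So at least $c_0n-m$ long collisions occur before that time, where $c_0=2^{-R_0-1}$.

Lift the motion to $\R^{dm}$, with $x(0)\in[0,1)^{dm}$. It becomes a billiard outside the convex cylinders $\{|x_i-x_j-q|\leq\eps\}$, $q\in\Z^d$. There are at most $(C\Lambda)^{(d+2)n}$ possible sequences of cylinders. Fix such a sequence and the initial velocities, and consider the map $x(0)\mapsto x(s)$.

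\medskip\noindent\textbf{Injectivity.} Take two such trajectories with the same endpoint. Let $p_0,\dots,p_{n+1}$ be the vertices of the first, and $V_i,s_i$ its velocities and flight times. Use primes for the second trajectory and $\Delta$ for differences.

Velocity jumps are outer normals to the cylinders. By convexity,
\[
(\Delta V_i-\Delta V_{i-1})\cdot\Delta p_i\geq0\qquad\text{for }1\leq i\leq n.
\]
All the $V_i$ and $V_i'$ have the same norm, so summation by parts gives
\[
0=\Delta V_n\cdot\Delta p_{n+1}-\Delta V_0\cdot\Delta p_0\geq\sum_{i=0}^n\Delta V_i\cdot(s_iV_i-s_i'V_i')=\sum_{i=0}^n\frac{s_i+s_i'}2|\Delta V_i|^2 .
\]
The velocities therefore agree. Hence so do the normals, and with them the supporting hyperplanes at the reflections. Both trajectories are unfolded into straight lines by the same isometries, so they coincide.

\medskip\noindent\textbf{Jacobian.} We use the standard equations for the linearized flow~\cite{SinChe}. Variations with $\delta v(0)=0$ satisfy $\delta v=B\,\delta x$, where $B$ is symmetric and $B(0)=0$. During free flight $\dot B=-B^2$. At a collision, $\delta x$ is mapped by the orthogonal reflection $O$, and $B$ becomes $OBO+\Theta$ with
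\[
\Theta\geq\frac{2|u|}{\eps}\,E\otimes E .
\]
Here $u$ is the outgoing relative velocity. The vector $E$ has components $\pm e/\sqrt2$ on the two colliding spheres, where $e$ is a unit vector orthogonal to $u$ in a plane containing $u$ and $\omega$. Thus $B\geq0$, and the absolute Jacobian of our map is $\exp\int_0^s\operatorname{tr}B\,dt$.

The equation $\dot B=-B^2$ preserves the order of nonnegative matrices, and collisions of other spheres fix $E$. After a collision at time $t_*$ and until its successor, we therefore have
\[
\langle E,B(t)E\rangle\geq\left(\frac{\eps}{2|u|}+t-t_*\right)^{-1}.
\]
At a given time, the collisions still waiting for a successor involve disjoint pairs. Their vectors $E$ are orthonormal, so their contributions to $\operatorname{tr}B$ add up. A long collision before time $s-\ell$ thus contributes a factor at least $1+2|u|\ell/\eps\geq1/\ell$. The Jacobian is at least $\ell^{-(c_0n-m)}$.

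\medskip\noindent\textbf{Summation.} The image of the map has volume at most $(C\Lambda)^{dm}$. By~\eqref{eq:dom}, the expected number of the clusters under consideration is at most
\[
N^m(C\Lambda)^{dm}(C\Lambda)^{(d+2)n}\ell^{c_0n-m}\leq\eps^{cn-Cm}.
\]
The sum over $m\leq2d\Lambda$ and $n\geq C'\Lambda$ tends to zero if $C'$ is large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{th:stab}}

We work on the event where Lemma~\ref{lem:typical} and Proposition~\ref{pr:count} hold on each subinterval of $[0,T]$. On $[0,s]$, Lemma~\ref{lem:typical}(a) has three consequences.
\begin{itemize}
\item Collision times are at least $\delta/(2\Lambda)$ apart from each other and from the endpoints.
\item Spheres in different clusters keep a gap at least $\delta$.
\item The gap of a pair is at least $\delta^3$, except within time $\delta^2$ of its own collisions.
\end{itemize}

Perturb one cluster and let it evolve alone. Suppose that at time $\delta^2$ before a collision, all positions and velocities differ from the original ones by at most $\rho\leq\delta^{10}$. Then the same pair collides, and the collision time is shifted by at most $C\rho/\delta$. The vector $\omega$ changes by at most $C\Lambda\rho/(\delta\eps)$. At time $\delta^2$ after the collision, the difference is thus at most $\delta^{-2}\rho$. Until the next collision it grows by at most a factor $2$, and no other contact occurs.

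By Proposition~\ref{pr:count} the total amplification on $[0,s]$ is at most $e^{C\Lambda^2}$. As long as the difference stays below $\delta^{10}$, the perturbed clusters do not touch each other, so together they give the evolution of the perturbed configuration.

We iterate over the subintervals. For $C_T$ large, the collisions are the same on $[0,T]$. At each time all positions and velocities then differ by at most $\delta^8$, except for the velocities of at most one colliding pair. Since there are at most $2N$ spheres with high probability, the bound on $\dBL$ follows. \qed

\appendix

\section{The local lemma for random injections}\label{app:LLL}

The argument below is that of~\cite{ErdSpe,LuSze}.

\begin{proof}[Proof of Lemma~\ref{lem:LLL}]
Let $A$ be a pattern. Let $\Omega$ be the event of avoiding some family of patterns that share no row and no column with $A$. We first show that
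\[
\PP(A\cap\Omega)\leq\PP(A)\,\PP(\Omega).
\]
Let $A'$ be any pattern on the same rows as $A$. Choose a permutation of the columns that takes $A$ to $A'$ and fixes the columns used by neither. It sends the columns of $A'$ that are not in $A$ to columns of $A$. Composition with this permutation maps $A\cap\Omega$ injectively into $A'\cap\Omega$. Indeed, the only rows that change are rows of $A$ and rows that receive a column of $A$. Summing over $A'$ proves the inequality.

We now show, by induction on the size of $\mathcal S$, that any family $\mathcal S$ of forbidden patterns is avoided with positive probability, and that for every forbidden $A$
\[
\PP(A\mid\mathcal S\text{ is avoided})\leq2\,\PP(A).
\]
Positivity follows from the inequality for smaller families, since $2\PP(A)<1$. Let $\mathcal S_1\subset\mathcal S$ consist of the patterns that share a row or a column with $A$, and let $\Omega$ be the event of avoiding $\mathcal S\setminus\mathcal S_1$. By the first step and the induction hypothesis,
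\[
\PP(A\mid\mathcal S\text{ is avoided})\leq\frac{\PP(A\mid\Omega)}{1-\sum_{A'\in\mathcal S_1}\PP(A'\mid\Omega)}\leq\frac{\PP(A)}{1-2\cdot2r/(8r)}=2\,\PP(A).\qedhere
\]
\end{proof}

\end{document}
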